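# Money is worth at most a factor e/(e−1): truthful mechanisms for all packing problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Agents privately hold items of public value and may withhold them. A mechanism without money must select a feasible set of reported items. Constant approximations were known for particular constraints, such as matchings, knapsacks and some assignment problems. We show that every downward-closed constraint admits a truthful-in-expectation e/(e−1)-approximation. More generally, payments can be removed from any truthful mechanism at this loss. In contrast, the best ratio of universally truthful mechanisms is exactly the number of agents, and the best ratio of Bayesian truthful mechanisms is exactly 9/8. Given a predicted solution, every packing problem has a truthful mechanism that is both 1-consistent and 3.17-robust. For weighted bipartite matching in the private graph model we obtain ratio 4/3.

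## 1. Introduction

### 1.1 Model

We use the generalized packing problem of Chen, Gravin and Lu [4]. The public data are a finite set of items $X=X_1\sqcup\dots\sqcup X_n$, values $v_f\ge0$, and a nonempty downward-closed family $\mathcal F\subseteq2^X$ of feasible sets. Write $v(S)=\sum_{f\in S}v_f$.

Agent $i$ privately holds $E_i\subseteq X_i$ and reports $D_i\subseteq E_i$. A mechanism selects a random feasible set $S\subseteq D=\bigcup_iD_i$. Agent $i$ gets utility $u_i(D)=\mathbb E\,v(S\cap X_i)$. Let $\mathrm{OPT}(D)$ be the largest value of a feasible subset of $D$. The mechanism is *$\alpha$-approximate* if $\sum_iu_i(D)\ge\mathrm{OPT}(D)/\alpha$ for all $D$.

A mechanism is *truthful* if $u_i(D_i,D_{-i})$ is nondecreasing in $D_i$ for all $i$ and $D_{-i}$. This is dominant-strategy truthfulness in expectation. It is *universally truthful* if it is a fixed lottery over deterministic truthful mechanisms.

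In the generalized assignment problem (GAP), items are job–machine pairs with positive sizes. A set is feasible if it uses each job at most once and respects the machine capacities. When the agents are the jobs, this is the *private graph model* of Dughmi and Ghosh [8]. Agents then have *unit demand*: a feasible set contains at most one item of each agent. That model also permits arbitrary reports $D_i\subseteq X_i$, where an item outside $E_i$ is worth zero to agent $i$. A mechanism *resists false claims* if reporting $E_i$ remains optimal among all such reports.

Following Colini-Baldeschi, Klumper, Schäfer and Tsikiridis [6], a mechanism may also receive a public prediction $\hat S\in\mathcal F$. Its *consistency* is its ratio on inputs with $v(\hat S\cap D)=\mathrm{OPT}(D)$. Its *robustness* is its ratio on all inputs.

### 1.2 Previous work

| Problem | Previous ratio | This paper |
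|---|---|---|
| Arbitrary $\mathcal F$ | no constant known to us | 1.582 (exact optimization) |
| Matching, edges owned arbitrarily | logarithmic [4]; a constant [18] | 1.582 |
| Knapsack | 2 [3] | $1.582+\varepsilon$ |
| GAP, agents are jobs | a large constant [4]; 4 in special cases [4, 6, 8] | 2.51 |
| GAP, other ownership | logarithmic [9, 18] | 2.51 |
| Bipartite matching, private graph | 2 [8]; 1.582 implicit in [17] | 4/3 |
| Lower bound for the previous row | 1.0938 [8] | 9/8 |

The recent preprint [18] announces its constant for all 2-exchange systems. The algorithm of [17] was designed for oblivious matching, but it is universally truthful by the greedy criterion of [6, §5.1]. Several of the earlier mechanisms are universally truthful, whereas ours are truthful in expectation. Theorem 3 shows that this is unavoidable for general constraints.

With predictions, [6] proves that the optimal deterministic consistency–robustness pairs for bipartite matching are $(1+1/\gamma,\,1+\gamma)$, for $\gamma\ge1$. Its randomized mechanisms achieve $(1+1/\gamma,\sqrt{2(\gamma+1)})$ for matching and $(1+3/\gamma,\,3+\gamma)$ for two special cases of GAP. In all these bounds, robustness diverges as consistency tends to 1.

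### 1.3 Results

Put $\kappa=e/(e-1)<1.582$.

**Theorem 1.** Suppose $\mathcal F$ admits an $\alpha$-approximate truthful-in-expectation mechanism *with payments*, for agents with private nonnegative item values. Then it admits a truthful $\kappa\alpha$-approximate mechanism without money. In particular, every packing problem has a truthful $\kappa$-approximate mechanism. For unit-demand agents, this last mechanism also resists false claims.

**Corollary 2.** For any ownership of the items and any fixed $\varepsilon>0$, there are truthful mechanisms running in expected polynomial time with ratio

- (a) $\kappa$ whenever linear optimization over $\mathcal F$ takes polynomial time, as for matchings and intersections of two matroids;
- (b) $\kappa+\varepsilon$ for knapsack;
- (c) $\kappa^2+\varepsilon$ for GAP, where $\kappa^2<2.503$.

**Theorem 3.** Over all packing problems with $n$ agents, the optimal ratio of universally truthful mechanisms is exactly $n$. The lower bound needs only unit-demand agents and values arbitrarily close to 1.

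**Theorem 4.** Every packing problem has a truthful mechanism that is 1-consistent and $2\kappa$-robust, where $2\kappa<3.17$. A variant has welfare at least $\max\{v(\hat S\cap D),\mathrm{OPT}(D)/4\}$. For unit-demand agents, both resist false claims. In each case of Corollary 2, a truthful 1-consistent mechanism with robustness twice the stated ratio runs in expected polynomial time. No truthful 1-consistent mechanism has robustness below 2, even for bipartite matching.

**Theorem 5.** Weighted bipartite matching in the private graph model has a truthful $4/3$-approximate mechanism that resists false claims and runs in expected polynomial time.

For the last result, the sets $E_i$ are drawn independently from known distributions. A mechanism is *Bayesian truthful* if $\mathbb E_{E_{-i}}u_i(D_i,E_{-i})$ is nondecreasing in $D_i$.

**Theorem 6.** Every packing problem has a Bayesian truthful mechanism with expected welfare at least $\frac89\mathbb E\,\mathrm{OPT}$. The constant $8/9$ is optimal, even for bipartite matching in the private graph model. Hence no truthful mechanism for that problem has ratio below $9/8$.

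All our lower bounds use withholding only. We do not claim that the mechanisms in Corollary 2(b),(c) or Theorem 6 resist false claims.

### 1.4 The idea

Give each agent an independent weight $w_i$, uniform on $[0,1]$, and maximize weighted welfare. Call the maximum $W(w)$. Agent $i$ receives value $\partial W/\partial w_i$, so her expected utility is

$$\mathbb E\big[W(1,w_{-i})-W(0,w_{-i})\big].$$

The first term can only grow when she reveals more items, and the second does not depend on her report. So the mechanism is truthful. Its welfare is at least $\mathbb EW\ge\mathrm{OPT}/2$. To improve 2 to $\kappa$, we use larger weights and discard just enough to retain the same formula for the utility.

The integral identity is the standard envelope formula [15]. Random rescaling of bids has been used with money, to compute payments implicitly [1] and to maximize residual surplus [19]. Discarding part of an allocation in place of a payment appears in [5]. Other borrowed tools are credited where they are used.

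## 2. Removing money

Call $(Z,a)$ *admissible* if $Z:[0,1]\to\mathbb R$, the function $a:[0,1]\to\mathbb R_{\ge0}$ is bounded, and

$$Z(s)\ge Z(t)+(s-t)a(t)\qquad\text{for all }s,t.$$

Then $Z$ is convex, nondecreasing and Lipschitz, and $Z(t)-Z(s)=\int_s^ta$. We use two rules. Each specifies a random weight $w$ and a retained value $r$.

- **Rule U.** The weight is uniform on $[0,1]$, and $r(t)=a(t)$.
- **Rule L.** The weight has density $1/t$ on $[1/e,1]$, and
$$r(t)=t\,a(t)+(1-t)\,e\,\big(Z(1/e)-Z(0)\big).$$

The mean weight is $1/2$ under U and $1-1/e=1/\kappa$ under L.

**Lemma 7.** For an admissible pair, both rules satisfy:

1. $w\,a(w)\le r(w)\le a(w)$.
2. $\mathbb E\,r(w)=Z(1)-Z(0)$.
3. $\mathbb E[r(w)\mathbf 1_{w\in G}]\le\sup_{t\in G}Z(t)-Z(0)$ for every nonempty measurable subset $G$ of the support of $w$.

*Proof.* For U, part 1 is immediate, and parts 2 and 3 follow from $a\ge0$ and $\int_0^ta=Z(t)-Z(0)$.

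For L, let $\Delta=Z(1/e)-Z(0)$. The number $e\Delta$ is the average slope of $Z$ on $[0,1/e]$. Hence $0\le e\Delta\le a(t)$ for $t\ge1/e$, which gives part 1. Since $\mathbb E(1-w)=1/e$,

$$\mathbb E\,r(w)=\int_{1/e}^1a(t)\,dt+\Delta=Z(1)-Z(0).$$

Similarly, $\mathbb E[r(w)\mathbf 1_{w\in G}]\le\int_{1/e}^{\sup G}a+\Delta=Z(\sup G)-Z(0)$. ∎

### Proof of Theorem 1

Let $A$ be the mechanism with payments. On bids $b\in\mathbb R_{\ge0}^X$ it outputs a random feasible set with marginals $x(b)$ and charges expected payments $p_i(b)$. Its guarantee is $b\cdot x(b)\ge\max_{S\in\mathcal F}b(S)/\alpha$.

Let $U_i(b)=b_i\cdot x_i(b)-p_i(b)$, where $b_i$ and $x_i$ are the restrictions to $X_i$. Truthfulness of $A$ says that

$$U_i(b_i',b_{-i})\ge U_i(b)+(b_i'-b_i)\cdot x_i(b).\tag{1}$$

In particular, $U_i$ is nondecreasing in $b_i$.

Given reports $D$ and weights $w$, define bids $b_i(w)=w_i\,v|_{D_i}$. Here $v|_{D_i}$ equals $v$ on $D_i$ and zero on the rest of $X_i$. For fixed $w_{-i}$, set

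$$Z_i(t)=U_i(b(t,w_{-i})),\qquad a_i(t)=v|_{D_i}\cdot x_i(b(t,w_{-i})).$$

This pair is admissible by (1). Let $r_i$ be its retained value under Rule L.

**The mechanism.**

1. Draw independent weights $w_1,\dots,w_n$ by Rule L.
2. Run $A$ on $b(w)$ to obtain a set $S$. Charge nothing.
3. For each $i$, keep $S\cap D_i$ with probability $r_i(w_i)/a_i(w_i)$, using a fresh coin and the convention $0/0=1$. Discard everything else.

Lemma 7(1) shows that these are probabilities. The output is feasible because $\mathcal F$ is downward closed. Conditional on $w$, agent $i$ receives expected value $r_i(w_i)$.

**Truthfulness.** By Lemma 7(2),

$$u_i(D)=\mathbb E_{w_{-i}}\big[U_i(v|_{D_i},b_{-i})-U_i(0,b_{-i})\big].\tag{2}$$

The bids $b_{-i}$ do not depend on $D_i$, so (2) is nondecreasing in $D_i$.

**Welfare.** Let $S^*$ be optimal for $D$. By Lemma 7(1), the welfare is at least

$$\mathbb E\sum_iw_ia_i(w_i)=\mathbb E\big[b(w)\cdot x(b(w))\big]\ge\frac1\alpha\,\mathbb E\sum_iw_i\,v(S^*\cap X_i)=\frac{\mathrm{OPT}(D)}{\kappa\alpha}.$$

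Taking $A$ to be the Vickrey–Clarke–Groves (VCG) mechanism gives $\alpha=1$.

**False claims.** Suppose agents have unit demand and $A$ is deterministic, as VCG is. Fix any report $D_i\subseteq X_i$ and fix $w_{-i}$. Let $G$ be the set of weights $t$ at which $A$ gives agent $i$ an item of $D_i\cap E_i$. At other weights her true utility is zero.

For $t\in G$, let $f$ be her item and $p$ the payment that $A$ would charge. A bidder with values $v|_{E_i}$ could obtain the same outcome, so

$$Z_i(t)=tv_f-p\le v_f-p\le U_i(v|_{E_i},b_{-i}).$$

By Lemma 7(3), her true expected utility is at most $U_i(v|_{E_i},b_{-i})-U_i(0,b_{-i})$. This bound also holds if $G$ is empty. By (2), it is what she gets by reporting $E_i$. ∎

The same proof works under Rule U. Nothing is then discarded from $S\cap D$, and the ratio is $2\alpha$.

## 3. Polynomial time

An *$\alpha$-range* is a rational polytope $Q\subseteq\operatorname{conv}\{\mathbf 1_S:S\in\mathcal F\}$, independent of the reports, such that

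$$\max_{x\in Q}b\cdot x\ge\frac1\alpha\max_{S\in\mathcal F}b(S)\qquad\text{for all }b\ge0.$$

VCG over $Q$ picks a maximizing vertex and samples a feasible set with those marginals. It is truthful in expectation and $\alpha$-approximate. Define

$$W(w)=\max_{x\in Q}\sum_iw_i\sum_{f\in D_i}v_fx_f.\tag{3}$$

In Theorem 1 we then have $Z_i(t)=W(t,w_{-i})-W(0,w_{-i})$, however ties are broken.

Call $Q$ *tractable* if one can optimize over it exactly, and sample a feasible set with the marginals of a given vertex, in expected polynomial time. We also require its vertices to have polynomial encoding length.

**Lemma 8.** For a tractable range, the mechanism of Theorem 1 can be sampled exactly in expected polynomial time, under either rule.

*Proof.* Generate the weights lazily. At precision $\delta$ we know a rational $\tilde w\ge0$ with $\tilde w\le w\le\tilde w+\delta\mathbf 1$. Compute an optimal vertex at $\tilde w$. Test whether it stays optimal when any one coordinate of $\tilde w$ is raised by $n\delta$. If so, it is optimal on the simplex spanned by these $n+1$ points, and that simplex contains $w$. If not, halve $\delta$ and repeat.

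Suppose that on each axis-parallel line through $w$, the function $W$ has no breakpoint within distance $3n\delta$ of $w$. By convexity, $W$ is then affine on the $\ell_1$-ball of that radius, and the test succeeds. Each line has at most $2^{\mathrm{poly}}$ breakpoints, and the weights have bounded density. So the test fails with probability at most $2^{\mathrm{poly}}\delta$, which gives expected polynomial time.

Once the vertex is fixed, $a_i(w_i)$ is a known rational. The value $r_i(w_i)$ can be computed to any precision from two more evaluations of the Lipschitz function $W$. The coin in step 3 is tossed by comparison with a lazily generated uniform number. ∎

### Proof of Corollary 2

It suffices to exhibit tractable ranges.

**(a)** Take the convex hull of all feasible sets.

**(b)** We use the construction of Dobzinski and Nisan [7]. Let $C$ be the capacity, $s_f$ the sizes, $N=|X|$ and $h=\lceil1/\varepsilon\rceil$. Let $\mathcal K$ consist of the disjoint unions $H\cup L$ such that $|H|\le h$, $s(H)\le C$ and

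$$\sum_{f\in L}\lceil s_f/\delta\rceil\le N^2,\qquad\text{where }\delta=\frac{C-s(H)}{N^2}.$$

If $\delta=0$, we require $L=\emptyset$. All these sets are feasible. Enumerating $H$ and using dynamic programming optimizes exactly over $\mathcal K$.

Given bids and a feasible set $S$, let $H$ be its $h$ highest-bid items (all of $S$ if it has fewer), and let $L=S\setminus H$. The rounded sizes of $L$ sum to at most $N^2+N$. If the sum exceeds $N^2$, some item has rounded size greater than $N$. Deleting it gives a member of $\mathcal K$ and loses at most $b(S)/(h+1)$. So $\operatorname{conv}\mathcal K$ is a tractable $(1+\varepsilon)$-range.

**(c)** Construct $\mathcal K_j$ as in (b) for each machine $j$. Consider this restriction of the configuration LP of [11]:

$$R=\Big\{x:\ (x_{kj})_k\in\operatorname{conv}\mathcal K_j\text{ for each machine }j,\quad\sum_jx_{kj}\le1\text{ for each job }k\Big\}.$$

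By (b), its optimum is at least $1/(1+\varepsilon)$ times the integral optimum. By the equivalence of optimization and separation [12], we can optimize exactly over $R$ in polynomial time. We can also write each $(x_{kj})_k$ as a lottery over $\mathcal K_j$.

Let the machines sample their sets independently. Job $k$ then receives independent offers with probabilities $x_{kj}$. The fair contention resolution scheme of Feige and Vondrák [10] accepts at most one offer. Each offer, conditional on being made, is accepted with probability exactly

$$\frac{1-\prod_j(1-x_{kj})}{\sum_jx_{kj}}\ge1-\frac1e.$$

Fix a rational $c$ slightly below $1-1/e$. Discard each job with the probability that lowers its acceptance probability to exactly $c$. The result is a feasible assignment with marginals $cx$. Thus $cR$ is a tractable $\frac{1+\varepsilon}{c}$-range. Rescaling $\varepsilon$ completes the proof. ∎

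## 4. Universal truthfulness: proof of Theorem 3

For the upper bound, select the most valuable feasible set reported by a single agent, breaking ties by agent index. This is deterministic, truthful and $n$-approximate.

The lower bound makes every pair of agents disagree about one coordinate of a common decision. The next lemma handles one such disagreement.

**Lemma 9.** For each $\delta>0$ there are an integer $K$ and a nonempty family $\mathcal I$ of integer intervals in $[K]$ with the following property. Suppose $G\subseteq\mathcal I$, and each $I\in G$ has a chosen point $z(I)\in I$ such that, for intervals in $G$,

$$z([a,b])\ge z([a',b])\ \text{ if }a\le a',\qquad z([a,b])\le z([a,b'])\ \text{ if }b'\le b.\tag{4}$$

Then $|G|\le\delta|\mathcal I|$.

*Proof.* Take an integer $L\ge4/\delta$ and let $K=2^L$. Let $\mathcal I$ consist of all intervals with $1,2,4,\dots,2^{L-1}$ points. Then $|\mathcal I|\ge LK/2$.

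Suppose $G$ contains $[a,b]$ and strictly shorter intervals $[a,b']$ and $[a',b]$. Each shorter interval has at most half as many points as $[a,b]$, so $b'<a'$. But (4) gives

$$a'\le z([a',b])\le z([a,b])\le z([a,b'])\le b',$$

a contradiction. So every member of $G$ is the shortest in $G$ with its left endpoint, or the shortest in $G$ with its right endpoint. Hence $|G|\le2K\le\delta|\mathcal I|$. ∎

**The instance.** Fix $n\ge2$ and $\varepsilon>0$. List the pairs of agents as $(i_k,j_k)$ for $k=1,\dots,m=\binom n2$. Recursively choose $(K_k,\mathcal I_k)$ from Lemma 9 with

$$\delta_k=\frac{\varepsilon}{m\,K_1\cdots K_{k-1}}.$$

Let $\Omega=[K_1]\times\dots\times[K_m]$ and $X_i=\{i\}\times\Omega$. A set is feasible if all its items have the same second component. So a solution picks a point $z\in\Omega$ and serves some agents at that point.

Agent $i$ ranks $\Omega$ lexicographically, with coordinate 1 most significant. In coordinate $k$ she prefers smaller entries if $i=j_k$, and larger entries otherwise. Give her items distinct values in $[1,1+\varepsilon]$ that agree with this ranking.

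Draw independent uniform intervals $I_k=[a_k,b_k]\in\mathcal I_k$, and let

$$E_i=\{(i,z):\ z_k\ge a_k\text{ whenever }i=i_k,\quad z_k\le b_k\text{ whenever }i=j_k\}.$$

All agents can be served at $(a_1,\dots,a_m)$, so $\mathrm{OPT}\ge n$ on every profile.

**The bound.** Fix a deterministic truthful mechanism, an index $k$, all intervals other than $I_k$, and a prefix $\sigma\in[K_1]\times\dots\times[K_{k-1}]$. Let $G$ be the set of intervals $I_k$ for which both $i_k$ and $j_k$ are served at a point with prefix $\sigma$. Let $z(I_k)$ be the $k$th coordinate of that point. It lies in $I_k$.

Raising $a_k$ shrinks the set of agent $i_k$ and changes no other set. By truthfulness, it cannot give her a better point. Within $G$ the prefix is fixed, so the first inequality of (4) holds. The second follows in the same way from agent $j_k$. Hence $|G|\le\delta_k|\mathcal I_k|$.

Sum over prefixes and average over the other intervals. Agents $i_k$ and $j_k$ are then both served with probability at most $\varepsilon/m$. If $N$ agents are served, then $N\le1+\binom N2$, so $\mathbb EN\le1+\varepsilon$. The expected welfare is at most $(1+\varepsilon)^2$.

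The same bound holds for any lottery over deterministic truthful mechanisms. So on some profile its ratio is at least $n/(1+\varepsilon)^2$. ∎

## 5. Predictions: proof of Theorem 4

Fix an $\alpha$-range and define $W$ by (3). Put

$$\hat v_i=v(\hat S\cap D_i),\qquad P=\sum_i\hat v_i,\qquad T(w)=P+\sum_iw_i\hat v_i,\qquad\Phi=\max\{W,T\}.$$

Thus the prediction competes with the weighted optimum and receives a bonus of $P$.

**The mechanism.** With probability $1/2$, output $\hat S\cap D$. This is the mechanism Trust of [6]. Otherwise:

1. Draw independent weights by Rule L.
2. Tentatively select $\hat S\cap D$ if $T(w)\ge W(w)$. If not, tentatively select a set sampled from a maximizer of (3), restricted to $D$.
3. Let $a_i(w_i)$ be agent $i$'s expected value in the tentative solution, and let $Z_i(t)=\Phi(t,w_{-i})$. Keep her part with probability $r_i(w_i)/a_i(w_i)$.

The function $Z_i$ is a maximum of affine functions, and $a_i(t)$ is the slope of one that attains the maximum at $t$. So $(Z_i,a_i)$ is admissible.

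**Truthfulness.** By Lemma 7(2),

$$2u_i(D)=\mathbb E\big[\Phi(1,w_{-i})+\hat v_i-\Phi(0,w_{-i})\big].$$

The term $\Phi(1,w_{-i})$ is nondecreasing in $D_i$. The rest equals

$$\hat v_i-\Phi(0,w_{-i})=\min\Big\{\hat v_i-W(0,w_{-i}),\ -\sum_{j\ne i}(1+w_j)\hat v_j\Big\}.$$

This is also nondecreasing in $D_i$, because only $\hat v_i$ depends on $D_i$.

**Consistency.** If $P=\mathrm{OPT}(D)$, then $W\le P\le T$ throughout $[0,1]^n$. The prediction is always selected, and $Z_i$ is affine with slope $\hat v_i$. Hence $r_i=a_i$ and nothing is discarded.

**Robustness.** Given $w$, the second branch has welfare at least $\sum_iw_ia_i(w_i)$. This sum is $T(w)-P$ if $T(w)\ge W(w)$, and $W(w)$ otherwise. In both cases it is at least $W(w)-P$. The total welfare is therefore at least

$$\frac P2+\frac{\mathbb EW-P}2\ge\frac{\mathrm{OPT}(D)}{2\kappa\alpha}.$$

The full range gives robustness $2\kappa$. The ranges of Section 3 give the polynomial-time claims, since the proof of Lemma 8 applies equally to $\Phi$.

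**The variant.** Use Rule U with the full range. The same calculation gives welfare at least $\mathrm{OPT}(D)/4$. Nothing is discarded, and the prediction is replaced only by a solution of value at least $W(w)>T(w)\ge P$. So the welfare is also at least $P$.

**False claims.** Take the full range, unit-demand agents and either rule. Compare an arbitrary report $D_i$ with $D_i'=D_i\cap E_i$, and use primes for quantities under $D_i'$. The first branch gives the same true utility under both reports.

In the second branch, fix $w_{-i}$. Let $G$ be the set of weights $t$ at which the tentative solution gives agent $i$ an item of $E_i$. For $t\in G$, that solution contains no false item of hers. If it maximizes (3), it is still available under $D_i'$. If it is the prediction, then $T=T'$. Either way $Z_i(t)\le Z_i'(t)\le Z_i'(1)$.

Also $Z_i(0)\ge Z_i'(0)$. By Lemma 7(3), her true utility in this branch is at most $Z_i'(1)-Z_i'(0)$, which is her utility under $D_i'$. By truthfulness, reporting $E_i$ is at least as good as reporting $D_i'$.

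**Lower bound.** Take agents $1,2$ and resources $a,b$, with $v_{1a}=1+\varepsilon$ and $v_{1b}=v_{2a}=1$. The prediction is $\{1a\}$. It is optimal on the input $\{1a,2a\}$, so 1-consistency gives agent 1 utility $1+\varepsilon$. On the input $\{1a,1b,2a\}$, truthfulness then forces her to receive $a$ with probability one. The ratio there is $(2+\varepsilon)/(1+\varepsilon)$, which tends to 2. ∎

## 6. Bipartite matching: proof of Theorem 5

Draw independent uniform weights $w_i\in[0,1]$. Output a maximum-weight matching of the reported graph for the edge weights $w_iv_{ij}$. This is Theorem 1 with VCG and Rule U. So it is truthful, resists false claims, and runs in expected polynomial time by Lemma 8.

Let $W^{-j}(w)$ be the optimum without resource $j$, and put $q_j(w)=W(w)-W^{-j}(w)\ge0$. We use two classical facts about the assignment problem.

- The marginal values of one side extend to an optimal dual solution [14]. That is, there are $y_i\ge0$ with $y_i+q_j(w)\ge w_iv_{ij}$ on all reported edges and $\sum_iy_i+\sum_jq_j(w)=W(w)$.
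- An agent and a resource are complements [16]. That is, $q_j(w)\ge q_j(0,w_{-i})$.

Let $M^*$ be an optimal matching for the original values. For $(i,j)\in M^*$, put $\theta_i=q_j(0,w_{-i})$, which is independent of $w_i$. The two facts give

$$W(w)\ge\sum_{(i,j)\in M^*}\big(y_i+q_j(w)\big)\ge\sum_{(i,j)\in M^*}\big(\theta_i+(w_iv_{ij}-\theta_i)^+\big).\tag{5}$$

Let $Z_i(t)=W(t,w_{-i})-W(0,w_{-i})\ge0$. For $(i,j)\in M^*$, adding this edge to an optimal matching without $i$ and $j$ shows that $Z_i(t)\ge(tv_{ij}-\theta_i)^+$. Integration by parts gives

$$\int_0^1(1-t)\,a_i(t)\,dt=\int_0^1Z_i(t)\,dt\ge\int_0^1(tv_{ij}-\theta_i)^+\,dt.\tag{6}$$

The output has value $W(w)+\sum_i(1-w_i)a_i(w_i)$, and every summand is nonnegative. By (5) and (6), its expected value is at least

$$\sum_{(i,j)\in M^*}\mathbb E\Big[\theta_i+2\int_0^1(tv_{ij}-\theta_i)^+\,dt\Big].$$

If $\theta_i\ge v_{ij}$, the bracket is at least $v_{ij}$. Otherwise let $\tau=\theta_i/v_{ij}$. The bracket then equals $v_{ij}\big(\tau+(1-\tau)^2\big)\ge\frac34v_{ij}$. ∎

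## 7. The Bayesian ratio: proof of Theorem 6

### Impossibility beyond 8/9

There are $2k$ agents, $k$ resources of value 2 and $k$ resources of value 1. Independently, each agent is *narrow* or *wide* with equal probability. Narrow agents are compatible with exactly the resources of value 2. Wide agents are compatible with all resources. With $N$ wide agents the optimum is $2k+\min\{k,N\}$, so $\mathbb E\,\mathrm{OPT}=3k-O(\sqrt k)$.

Consider the following conditional probabilities, averaged over agents. Let $x$ be the probability that a narrow agent is served. Let $y$ and $z$ be the probabilities that a wide agent receives value 2 and value 1, respectively.

Feasibility gives $x+y\le1$ and $y+z\le1$. A wide agent can report as narrow, so $2x\le2y+z$. The expected welfare divided by $k$ is

$$2x+2y+z=\tfrac43(x+y)+\tfrac43(y+z)+\tfrac13(2x-2y-z)\le\tfrac83.$$

Letting $k\to\infty$ gives the bound. It applies to truthful mechanisms because they are Bayesian truthful.

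### Achieving 8/9

We use surrogate types, as in [2, 13], but without payments. Let $\rho=8/9$, and fix an optimal solution $S^*(E)$ for every profile $E$. Fix an agent $i$ with prior $\mu$. For $A,B\subseteq X_i$, define

$$V(A,B)=\mathbb E_{E_{-i}}\,v\big(S^*(B,E_{-i})\cap A\big).$$

This is nondecreasing in $A$. The sum $\sum_A\mu(A)V(A,A)$ is her expected share of the optimum.

**Lemma 10.** There are numbers $\gamma(A,B)\ge0$ such that

1. $\sum_B\gamma(A,B)\le1$ for every $A$;
2. $u(A):=\sum_B\gamma(A,B)V(A,B)$ is nondecreasing in $A$;
3. $\sum_A\mu(A)\gamma(A,B)\le\mu(B)$ for every $B$;
4. $\sum_A\mu(A)u(A)\ge\rho\sum_A\mu(A)V(A,A)$.

The lemma yields the mechanism. An agent who reports $A$ becomes *active* with surrogate $B$ with probability $\gamma(A,B)$. With the remaining probability she is inactive, and her surrogate is drawn in proportion to the slacks in condition 3 (arbitrarily if they all vanish). Under truthful reporting, the surrogates are independent and follow the priors.

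Compute $S^*$ on the surrogates, and keep the items reported by active agents. The expected utility of reporting $A$ is $u(A)$. Condition 2 gives Bayesian truthfulness, and condition 4 gives the welfare bound.

*Proof of Lemma 10.* Maximizing $\sum_A\mu(A)u(A)$ subject to conditions 1–3 is a feasible bounded linear program. Dualize condition 3 with multipliers $p_B\ge0$. By strong duality, it suffices to find, for any such multipliers, a $\gamma$ that satisfies conditions 1 and 2 and

$$u(A)-\sum_B\gamma(A,B)\,p_B\ge\rho V(A,A)-p_A\qquad\text{for every }A.\tag{7}$$

Define

$$h(v,p)=\begin{cases}v\,\dfrac{\rho v-p}{v-p}&\text{if }p<\rho v,\\[2mm]0&\text{otherwise.}\end{cases}$$

This function is nondecreasing in $v$ and satisfies $0\le h(v,p)\le\rho v$. We will realize the utilities $u(A)=\max_Bh(V(A,B),p_B)$, which satisfy condition 2.

Fix $A$ and a maximizing $B$. Abbreviate $u=u(A)$, $(v,p)=(V(A,B),p_B)$ and $(a,q)=(V(A,A),p_A)$. We need a lottery of value $u$ whose value minus price is at least $\rho a-q$.

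*Case 1: $q\ge\rho a$.* If $u=0$, choose nothing. Otherwise choose $B$ with probability $u/v$. Value minus price is nonnegative, which suffices.

*Case 2: $q<\rho a$ and $u\le a$.* Choose $A$ with probability $u/a$. Since $u\ge h(a,q)$, value minus price is $u(a-q)/a\ge\rho a-q$.

*Case 3: $q<\rho a$ and $u>a$.* Choose $B$ with probability $\lambda=(u-a)/(v-a)$, and choose $A$ otherwise. The value is $u$ and the price is at most $\lambda p+q$. So it suffices to prove $u-\rho a\ge\lambda p$.

Scale so that $v=1$. Then $a<u\le\rho$ and $p=(\rho-u)/(1-u)$. After multiplying by $9(1-a)(1-u)$, the required inequality reads

$$8(1-u)\,a^2-u(10-9u)\,a+u\ge0.$$

The leading coefficient is positive, and the discriminant is

$$u^2(10-9u)^2-32u(1-u)=u\,(3u-2)^2(9u-8)\le0.$$

This proves (7), and with it Lemma 10 and Theorem 6. ∎

## 8. What remains open

The optimal dominant-strategy ratio lies in $[9/8,\,e/(e-1)]$ for general packing and in $[9/8,\,4/3]$ for bipartite matching. The optimal robustness of 1-consistent mechanisms lies in $[2,\,2e/(e-1)]$. We have not determined these constants. We also do not know whether the polynomial-time ratio of Corollary 2(c) can be achieved while resisting false claims.
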